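# Smoothness of the free boundary edge for degenerate elliptic and parabolic obstacle problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** The generator of the Heston stochastic volatility process degenerates on the boundary of a half-space. We study the *edge* along which the free boundary of the associated obstacle problem meets that boundary. We allow any dimension, variable coefficients, a general smooth obstacle and any Feller ratio. For solutions which increase in time, such as prices of finite-maturity American options, we prove that the edge has no singular points: it is a $C^\infty$ hypersurface in space-time, even when its time slices change topology. For stationary solutions, we prove that at each point either the edge is $C^\infty$ or the solution is flat to almost second order, and that the second alternative is exceptional. We also determine the order of contact between the two boundaries.

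## 1. Introduction

In [5], Daskalopoulos and Feehan studied the obstacle problem for the elliptic Heston operator, whose diffusion matrix is proportional to the distance $y$ from the boundary of a half-plane. They bounded $\nabla u$ and $y\nabla^2u$ up to $\{y=0\}$. They left open the regularity of the free boundary and the extension to higher dimensions and variable coefficients [5, §1.1]. We answer these questions at the degenerate boundary for the problem

$$\min\{f+b^0u-Lu,\ u\}=0\quad\text{on }B_1,\tag{1.1}$$

$$Lu:=y\sum_{i,j=1}^n a^{ij}u_{x_ix_j}+\sum_{i=1}^n b^iu_{x_i}-u_t.\tag{1.2}$$

Here $n\ge2$, $x\in\mathbb R^{n-1}$ and $y=x_n\ge0$. We write $X=(x,t)$ and $z=(X,y)$, and $B_r(z_0)$ is the open Euclidean ball in $z$ intersected with $\{y\ge0\}$. Throughout, $a^{ij},b^i,b^0,f$ are smooth on $\bar B_1$ and independent of $t$, and

$$(a^{ij})\text{ is symmetric and positive definite},\qquad b^n>0,\qquad f>0 .$$

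A problem with obstacle $\psi$ takes this form after subtracting $\psi$, with $f=(b^0-L)\psi$. The *Feller ratio* is the function $\beta:=b^n/a^{nn}$ on $\{y=0\}$.

A *solution* is a continuous viscosity solution which is nondecreasing in $t$. No boundary condition is prescribed on $\{y=0\}$; the viscosity inequalities are required there too. This class includes the Lipschitz solutions of [5], by Lemma 2.1. We set

$$\Omega=\{u>0\},\quad\Lambda=\{u=0\},\quad\Gamma=\partial\Omega\cap B_1,\quad E=\Lambda\cap\{y=0\},\quad\Sigma=\Gamma\cap\{y=0\},$$

with boundaries taken relative to $\{y\ge0\}$. We call $\Sigma$ the *edge*.

For nondegenerate operators, the free boundary is smooth apart from a singular set, which cannot be avoided in general [1, 2, 3]. Shahgholian and Yeressian [19] proved tangential contact for a related weighted elliptic problem with Dirichlet data. For the Heston operator, the closest results concern the put on one asset and use the convexity and monotonicity of its price. For the perpetual put, the edge is a single point, and Kim, Jeon and Oh [14] found the exact asymptotics of the free boundary there. For finite maturity, Jeon, Kim and Oh [13] proved that the edge is a Lipschitz curve and left its differentiability open. We know of no published result on the regularity of the edge for general obstacles or for $n\ge3$.

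**Theorem 1.1 (Smoothness of the edge).** *Let $u$ be a solution with $u_t>0$ in $\Omega\cap\{y>0\}$. Near every point of $\Sigma$ there is a $C^\infty$ function $\tau$ such that*
$$\Sigma=\{t=\tau(x)\}\quad\text{and}\quad E=\{t\le\tau(x)\}.$$

**Theorem 1.2 (Dichotomy for stationary solutions).** *Let $u$ be a solution which is independent of $t$, and let $Z\in\Sigma$. Exactly one of the following holds.*

(i) *(Regular point.) Near $Z$, the edge is a $C^\infty$ hypersurface of $\{y=0\}$, the set $E$ is one of its closed sides, and $\sup_{B_r(Z)}|\nabla_xu|=r^{\gamma+o(1)}$ with $\gamma<1$ as defined below.*

(ii) *(Degenerate point.) For every $\varepsilon>0$, we have $|\nabla_xu|=O(|z-Z|^{1-\varepsilon})$ and $u(X,0)=O(|X-Z|^{2-\varepsilon})$. Moreover, $y=O(|X-Z|^{2-\varepsilon})$ on $\Lambda$.*

To define $\gamma$, let $\mathbf n=(\mathbf n_x,\mathbf n_t)$ be the unit normal to $\Sigma$ at $Z$ which points out of $E$, and evaluate all coefficients at $Z$. If $\mathbf n_x\neq0$, put

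$$\mathsf A=\sum_{i,j<n}a^{ij}\mathbf n_i\mathbf n_j,\qquad\mathsf B=\sum_{i<n}a^{in}\mathbf n_i,\qquad\omega=\frac{\sum_{i<n}b^i\mathbf n_i-\mathbf n_t-\beta\mathsf B}{\sqrt{a^{nn}\mathsf A-\mathsf B^2}}.$$

Set $\gamma=0$ if $\beta\ge1$, and $\gamma=1-\beta$ if $\beta<1$ and $\mathbf n_x=0$. In the remaining case, $\gamma$ is the unique root in $(0,1-\beta)$ of

$$\sin\pi(\gamma+\beta)=e^{\pi\omega}\sin\pi\gamma.\tag{1.3}$$

**Theorem 1.3 (Shape of the contact set).** *Let $u$ be any solution and let $Z\in\Sigma$.*

(a) *Near $Z$, the function $|\nabla u|+|u_t|+y|\nabla^2u|$ is bounded, and $\Lambda=\{X\in E,\ 0\le y\le h(X)\}$. Here $h\geq0$ is of class $C^1$, vanishes off $E\setminus\Sigma$, and is positive and smooth on $E\setminus\Sigma$.*

(b) *In the situation of Theorem 1.1 or Theorem 1.2(i),*
$$h(X)=\operatorname{dist}(X,\Sigma)^{1+\gamma/\beta+o(1)}\qquad\text{as }X\to Z\text{ in }E\setminus\Sigma.$$

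For the perpetual put, the exponent in (b) agrees with the more precise result of [14], where (1.3) first appears in this setting.

**Corollary 1.4 (American options).** *Let $U$ be the price of an American option with bounded continuous payoff $\psi$ and time to maturity $t$, in a diffusion model with generator given by (1.2) and interest rate $b^0$. Assume that $U$ is continuous. Then Theorem 1.1 applies to $U-\psi$ wherever $t>0$, $\psi$ is smooth and $(b^0-L)\psi>0$. In that region, the time slices of the edge are smooth except for a set of times of Hausdorff dimension zero.*

For example, consider a basket put on any number of assets with a common Heston variance, no dividends and a positive interest rate. Its whole edge is smooth for $t>0$.

**Corollary 1.5 (Generic regularity).** *Let $u^s$, $0\le s\le1$, be stationary solutions of (1.1) which are nondecreasing in $s$. Assume that for each $s$ and each compact $K\subset\{u^s>0,\ y>0\}$ there is $c>0$ with $u^{s'}-u^s\ge c(s'-s)$ on $K$ for all $s'>s$. Then, for almost every $s$, the degenerate points form a subset of $\mathbb R^{n-1}$ of Hausdorff dimension at most $n-2-\min\{\inf\beta,1\}$. If $n=2$, there are none.*

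**Remark 1.6 (Optimality).** If $\beta\ge1$, Theorem 1.3(b) shows that $h$ is not $C^{1,\alpha}$ for any $\alpha>0$. Also, $u$ is not $C^1$ at the points covered by (b): Lemma 4.5 gives $u_y\to f/b^n$ along the normal, while $u_y=0$ inside $\Lambda$. Thus the *bound* of [5] extends, but the continuity of the gradient included in their definition of $C^{1,1}_s$ does not hold. This failure was observed in [13, 14].

Several of our arguments adapt known ones. The growth estimate and Lemma 2.4 follow Caffarelli [2, 3], and the backward Harnack iteration follows Fabes, Safonov and Yuan [8]. The dichotomy is modeled on Caffarelli, Ros-Oton and Serra [4], and the covering argument on [11]. The higher regularity uses the blow-up method of [17] and the bootstrap idea of [7]. A $C^{1,\alpha}$ analogue of Theorem 1.1 for supercritical nonlocal operators is due to Ros-Oton and Torres-Latorre [18].

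The difficulty specific to (1.1) is that the contact set is a cusp over $E$, so there are two length scales near the edge. We flatten only the edge and treat the rest of the free boundary as a source of small boundary data.

### 1.1. Generalizations

We do not treat several variance factors or solutions which are not monotone in time. For $n\ge3$, we do not know whether generic stationary solutions have no degenerate points at all.

### 1.2. Outline of the article

Sections 2 and 3 contain the linear estimates and the known results that we use. In §4 we prove Theorem 1.3(a), and in §5 a boundary Harnack inequality, which gives $C^{1,\alpha}$ regularity of the edge. Section 6 treats stationary solutions. In §7 we obtain growth rates and expansions at the edge, and in §8 we complete the proofs.

### 1.3. Notation

The symbols $\nabla$, $D_X$ and $D$ denote gradients in $(x,y)$, in $X$ and in $z$. We identify $X$ with $(X,0)$ and put $P:=e_y-e_t$. The letters $c,C$ denote positive constants which may change from line to line.

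We work near a point of $\{y=0\}$, taken to be the origin, and set
$$\beta_0=\beta(0),\qquad\mu=(1-\beta_0)^+.$$
The operator $L_0$ is (1.2) with $a,b$ frozen at the origin. For $Z\in\{y=0\}$, the substitution $z\mapsto Z+rz$ turns $rL$ into an operator of the same form, which tends to $L_0$ as $(Z,r)\to0$. We use this scaling freely.

## 2. Barriers and growth lemmas

A *subsolution* is a continuous function with $Lw\ge0$ in the viscosity sense, including on $\{y=0\}$. Subsolutions are stable under maxima and locally uniform limits. They can be compared with smooth strict supersolutions without any condition on $\{y=0\}$. Near the origin,

$$Ly^\theta\ge cy^{\theta-1}\quad(\mu<\theta\le1),\qquad Ly^p\le-cy^{p-1}\quad(0<p<\mu).\tag{2.1}$$

In $\{y>0\}$ we use the Harnack inequality, the weak Harnack inequality, the local maximum principle with any exponent, and the Schauder estimates [16]. These hold uniformly at scale $y$.

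**Lemma 2.1 (Extension to the boundary).** *Let $w$ be continuous, with $\liminf_{y\downarrow0}(w(X,y)-w(X,0))/y>-\infty$ for each $X$. If $Lw\ge F$ in $\{y>0\}$ and $F$ is continuous up to $\{y=0\}$, then the inequality holds there too. If $Lw\ge-Ay^{\theta-1}$ in $\{y>0\}$ and $\mu<\theta\le1$, then $w+CAy^\theta$ is a subsolution.*

*Proof.* For $\mu<\theta<1$ and $\varepsilon>0$, no smooth function touches $w+\varepsilon y^\theta$ from above on $\{y=0\}$. Now use (2.1), and let $\varepsilon\to0$ for the first assertion. The case $\theta=1$ follows from the first assertion. ∎

**Lemma 2.2 (Estimates for subsolutions).** *Let $Z\in\{y=0\}$, write $B_r=B_r(Z)$, and let $w\ge0$ be a subsolution which is continuous on the closures of the balls below.*

(a) *For $0<\delta\le1/4$, we have $\ \sup_{B_{r/2}}w\le\sup_{B_r\cap\{y\ge\delta r\}}w+C\delta\sup_{B_r}w$.*

(b) *If $w\le M(r/y)^q$ in $B_r$, then $w\le C_qM$ in $B_{r/2}$.*

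(c) *For $K\ge4$ and $q>0$, we have $\ \sup_{B_r}w\le\sup_{B_{Kr}\cap\{t=t_Z-3r\}}w+C_qK^{-q}\sup_{B_{Kr}}w$.*

(d) *If $w=0$ on $\{y=0\}$ and $0<p<\mu$, then $w\le C_p(y/r)^p\sup_{B_r}w$ in $B_{r/2}$. For $L_0$ one may take $p=\mu$.*

*Proof.* Take $Z=0$ and $r=1$.

(a) Let $m$ and $M$ be the two suprema on the right, and let $|X_1|<1/2$. On $\{|X-X_1|\le1/4,\ y\le\delta\}$, compare $w$ with
$$m+M\big(16|X-X_1|^2+C(\delta-y)\big).$$
This is a strict supersolution for large $C$, because $b^n>0$.

(b) Let $(1-|z|)^qw$ attain its maximum $S$ at $z=(X,y)$, and put $\rho=1-|z|$. If $y\ge\rho/8$, then $S\le8^qM$. Otherwise (a), applied in $B_{\rho/4}(X)$, gives $S\le(4/\delta)^qM+C\delta2^qS$. Choose $\delta$ small.

(c) The function $e^{C_q(t+3)}(1+|x|^2+y^2)^{q/2}$ is a strict supersolution. Use it as a barrier on $\{-3\le t\le1,\ |(x,y)|\le K/2\}$.

(d) On $\{|X-X_1|\le1/4,\ y\le1/4\}$, use the barrier $(16|X-X_1|^2+Cy^p)\sup w$. For $L_0$, replace $y^p$ by $y^\mu-y$. ∎

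**Lemma 2.3 (Growth lemma).** *Let $\mathcal K\subset B_1\cap\{y>0,\ t<0\}$ be compact and let $m>0$. Let $w\ge0$ be a supersolution in $B_r(Z)$, where $Z\in\{y=0\}$. If $w\ge1$ on a subset of $Z+r\mathcal K$ of measure $mr^{n+1}$, then $w\ge c$ in $B_{cr}(Z)$, with $c=c(\mathcal K,m)$.*

*Proof.* Take $c_1$ smaller than the distance from $\mathcal K$ to $\{t=0\}$. For any fixed $\delta$, the interior weak Harnack inequality gives $w\ge c_2$ on $B_{c_1r}(Z)\cap\{y\ge\delta c_1r\}$. Apply Lemma 2.2(a) to $(c_2-w)^+$, with $C\delta\le1/2$. ∎

Suppose that both $\pm w+Ay^\theta$ are subsolutions. Then Lemma 2.3 gives
$$\operatorname{osc}_{B_{cr}(Z)}w\le(1-c)\operatorname{osc}_{B_r(Z)}w+CAr^\theta.$$
Together with the interior estimates, this yields a **Hölder estimate** for $w$ up to $\{y=0\}$.

**Lemma 2.4 (Positivity).** *Let $u\ge0$ be continuous and vanish on a closed set $\Lambda$. Suppose that $u$ is smooth and $Lu\ge\nu>0$ off $\Lambda$. Let $W$ be continuous, with $W\ge0$ on $\Lambda$ and $LW\le\nu/2$ off $\Lambda$. If*
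$$W-u\ge-c\nu r^2/(r+y_0)\quad\text{in }\bar B_r(z_0),$$
*then $W\ge u$ in $B_{r/2}(z_0)$.*

*Proof.* Let $z_1\in B_{r/2}(z_0)$. For small $c$, the function $W-u+4c\nu|z-z_1|^2/(r+y_0)$ is a strict supersolution off $\Lambda$. It is nonnegative on $\Lambda$ and on $\{|z-z_1|=r/2\}$, and hence at $z_1$. ∎

## 3. Schauder and interior regularity results

We first recall two results for (1.1) in a ball $B\Subset\{y>0\}$, where $L$ is uniformly parabolic. Their constants depend only on $B$, $\sup_Bu$ and bounds for the data.

**Theorem 3.1 (Interior estimate; see [1, 12]).** *On compact subsets of $B$, the functions $\nabla u$, $\nabla^2u$ and $u_t$ are bounded, and $Lu=(f+b^0u)\chi_\Omega$ almost everywhere.*

**Theorem 3.2 (Flat Lipschitz free boundaries; see [15, 20] and [1, §8]).** *There is $\delta>0$ with the following property. Suppose that $B$ is centered on $\Gamma$ and that $|D_Xu|\le\delta u_y$ in $B\cap\Omega$. Then, in a smaller concentric ball, $\Gamma$ is a smooth graph $y=h(X)$ and $u$ is smooth up to $\Gamma$ from $\Omega$, with bounds on all derivatives.*

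The second result comes from the boundary Harnack inequalities of [20] and [15], applied to $D_Xu/u_y$.

**Theorem 3.3 (The Cauchy problem; [10, Theorem 1.1 and Lemma 3.1]).** *Extend the coefficients of $L$ to the half-space so that [10, Assumption 2.2] holds. Let $F$ be Hölder continuous with compact support. Then $Lw=F$ has a bounded solution with zero initial data such that $w$, $w_t$, $\nabla w$ and $y\nabla^2w$ are Hölder continuous up to $\{y=0\}$. Their norms are bounded by that of $F$, and $y\nabla^2w=0$ on $\{y=0\}$.*

The Hölder norms here are those of the cycloidal metric of [6]. Locally, they are comparable with the usual ones after a change of exponent.

**Proposition 3.4 (Smoothness up to the degenerate boundary).** *Let $w$ be a viscosity solution of $Lw-b^0w=F$ in $B_1$, with $F$ smooth. Then $w$ is smooth in $B_1$, and for each $m$ there is $m'$ such that*
$$\|w\|_{C^m(B_{1/2})}\le C\big(\sup|w|+\|F\|_{C^{m'}}\big).$$

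*Proof.* By §2, $w$ is Hölder continuous. By interior estimates, so is $y\nabla w$. For a cutoff function $\zeta$, the product $\zeta w$ therefore solves an equation with Hölder continuous, compactly supported right-hand side.

Let $\bar w$ be the solution of this equation given by Theorem 3.3. The shifts $\bar w(X,y+\varepsilon)$ are classical up to the boundary and solve the equation with a uniformly small error. Comparison gives $\zeta w=\bar w$. Taking difference quotients, we obtain the same regularity for all $X$-derivatives of $w$.

We now induct on $m\geq1$. The function $\partial_y^mD_X^Iw$ is Hölder continuous. In $\{y>0\}$ it solves an equation of the same type, with Hölder continuous right-hand side and Feller ratio $\beta+m>1$. For this equation $-\log y$ is a supersolution near $\{y=0\}$, so bounded solutions can be compared without reference to that set. The preceding argument applies again. ∎

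## 4. Supremum bounds and flatness

From now on, $u$ is a solution and $0\in\Sigma$.

**Proposition 4.1 (Lipschitz estimate).** *Near the origin, $|Du|+y|\nabla^2u|\le C$ almost everywhere. The constant depends only on $\sup u$ and the data, and only $u(0)=0$ is used.*

*Proof.* Where $u=0$, a test function touching from above has a minimum. Hence $|Lu|\le C$ in the viscosity sense.

Fix $(X_0,y_0)\in\Lambda$ near the origin and put $S(r)=\sup_{B_r(X_0)}u$. The function $u+C(r-y)$ is a nonnegative supersolution in $B_r(X_0)$. If $y_0<cr$, Lemma 2.3 shows that $u\le Cr$ at some point of $B_{r/10}(X_0+rP/2)$.

Let $K\ge4$. Any point of $B_{2Kr}(X_0)$ with $y>0$ and $t\le t_0-2r$ is joined to that point by a forward Harnack chain. The chain first doubles $y$ until $y\ge r/4$, and then takes at most $C_K$ steps. Hence
$$u\le C_Kr(r/y)^q\quad\text{on }B_{2Kr}(X_0)\cap\{t\le t_0-2r\}.$$
Apply Lemma 2.2(b) to $u+Cy$ in balls of radius $r$ centered on $\{y=0,\ t=t_0-3r\}$, and then apply Lemma 2.2(c). We obtain
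$$S(r)\le C_Kr+CK^{-2}S(Kr).\tag{4.1}$$
For large $K$, iteration gives $S(r)\le Cr$ for $r\ge y_0$. Thus $u(z)\le C(y+\rho)$, where $\rho=\operatorname{dist}(z,\Lambda)$.

If $\rho\le10y$, apply Theorem 3.1 at scale $y$. Otherwise, apply Proposition 3.4 in $B_{\rho/2}(X)\subset\Omega$. ∎

Differentiating the equation now gives, near the origin,
$$|L\,D_Xu|\le C\quad\text{and}\quad Lu\ge\nu>0\qquad\text{in }\Omega.\tag{4.2}$$

We replace the coordinate $y$ by $y\,f(x,0)/b^n(x,0)$. This preserves the form of $L$, the numbers $\beta$ and $\omega$, and all our assertions. We may therefore assume that $f=b^n$ on $\{y=0\}$. Then
$$v:=u-y\quad\text{satisfies}\quad Lv-b^0v=yf_1\ \text{ in }\Omega,\qquad f_1\text{ smooth}.\tag{4.3}$$

**Lemma 4.2 (Global solutions).** *Let $u$ be a globally Lipschitz solution of $\min\{b^n(0)-L_0u,\ u\}=0$ in the half-space which vanishes somewhere. Then $u\equiv0$, or for some $s\ge0$,*
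$$u=U_s(y):=\int_0^y\big(1-(s/y')^{\beta_0}\big)^+dy'.$$

*Proof.* Let $e\in\mathbb R^n$ have nonnegative $t$-component. By Lemma 2.1, $w=(u-u(\cdot-e))^+$ is a bounded subsolution. Suppose that $m=\sup w>0$.

The supersolution $m-w$ has infimum zero. By Lemma 2.3, $w(R\,\cdot)\to m$ locally in measure in $\{t<0\}$ as $R\to\infty$. A limit of $u(R\,\cdot)/R$ is then nonnegative and has derivative $m$ in the direction $e$ throughout $\{t<0\}$. Following the direction $-e$ gives a contradiction.

Thus $u$ is independent of $x$ and nonincreasing in $t$, so $u=u(y)$. The equation becomes $(y^{\beta_0}u')'=\beta_0y^{\beta_0-1}\chi_{\{u>0\}}$ with $u'$ bounded, which gives the result. ∎

**Lemma 4.3 (Monotonicity at the interior scale).** *Let $X_j\to0$ and $\rho_j\to0$, and suppose that $u_j=u(X_j+\rho_j\,\cdot)/\rho_j\to U_1$. There is a fixed ball about $e_y$ in which $|D_Xu_j|\le\delta\,\partial_yu_j$ on $\{u_j>0\}$, for every $\delta>0$ and all large $j$.*

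*Proof.* Let $L_j$ be the rescaled operator. For a unit vector $e\in\mathbb R^n$ and small $s>0$, put $w_j=(u_j-u_j(\cdot-se))/s$. By Proposition 4.1, $L_jw_j\ge-C\rho_j$ in $\{u_j>0\}$, while $w_j\le0$ on $\{u_j=0\}$.

Near $e_y$, we have $\nabla u_j\to\nabla U_1$ uniformly. Also $\partial_tu_j\to0$ in $L^1$, because $\partial_tu_j\ge0$. The local maximum principle gives $w_j\le o(1)$, uniformly in $s$ and $e$.

Put $W=\rho(\partial_yu_j-\delta^{-1}w_j)$. Since $L_j\partial_yu_j$ is bounded, $L_jW\le\nu/2$ in $\{u_j>0\}\cap B_\rho(e_y)$ for a fixed small $\rho$ and large $j$. By convexity, $U_1\le\rho U_1'$ in that ball, so $W-u_j\ge-o(1)$. Lemma 2.4 gives $W\ge u_j$ in $B_{\rho/2}(e_y)$. Let $s\to0$. ∎

**Proposition 4.4 (The free boundary is a flat graph).** *For every $\delta>0$, we have $|D_Xu|\le\delta u_y$ in $\Omega\cap\{y>0\}$ near the origin. Theorem 1.3(a) holds, and $D_Xu$ is continuous and vanishes on $\Lambda$. At the points of $\Gamma\setminus\Sigma$ near the origin, the bounds of Theorem 3.2 hold uniformly at scale $y$.*

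*Proof.* Let $z_j=(X_j,y_j)\to0$ in $\bar\Omega\cap\{y>0\}$, and put $\rho_j=y_j+\operatorname{dist}(z_j,\Lambda)$. Along a subsequence, $y_j/\rho_j\to\bar y$, and $u_j=u(X_j+\rho_j\,\cdot)/\rho_j$ converges to a function as in Lemma 4.2.

If $\bar y=0$, the convergence is smooth in $B_{1/4}$ by Proposition 3.4, and the limit is $y$. If $\bar y>0$, Lemma 2.4 with $W=0$ shows that $\bar ye_y$ lies in the support of the limit. The limit is then $U_s$ with $s\le\bar y$. For $s<\bar y$, the convergence is smooth near $\bar ye_y$ and $U_s'(\bar y)>0$. For $s=\bar y$, Lemma 4.3 applies.

In all cases, the inequality holds at $z_j$ for large $j$. If $z_j\in\Gamma$, we are in the last case and Theorem 3.2 applies to $u_j$.

The inequality says that $u$ is nondecreasing along $e_y+e$ whenever $|e|\le1/\delta$. Hence $\Lambda\cap\{y>0\}$ is the subgraph of a $\delta$-Lipschitz function $h\ge0$. A point with $h>0$ is interior to $\Lambda$, so $h(0)=0$ and $\Sigma=E\cap\{h=0\}$. Applying this at every point of $\Sigma$, with $\delta$ arbitrarily small, proves the remaining assertions. ∎

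**Lemma 4.5 (Vertical derivative).** *Let $Z\in\Sigma$ be near the origin, and put $\mathcal M(r)=r+\sup_{B_r(Z)}|D_Xu|$. In $B_r(Z)$,*
$$v_y\le C\mathcal M(4r),\qquad|v_y|\le C\mathcal M(4r)\ \text{ if }h(X)=0,\qquad|v|\le Cr\mathcal M(4r).$$

*Proof.* By (4.2) and the interior and boundary gradient estimates at scale $y$, we have $y|\nabla D_Xu|\le C\mathcal M(4r)$ in $\Omega$. Along a vertical line, (4.3) therefore reads
$$yv_{yy}+\beta(X)v_y=O(\mathcal M(4r))\qquad\text{for }y>h(X).$$
Integrate $(y^\beta v_y)_y$ from $y=h$, where $y^\beta v_y=-h^\beta$. This gives the first two bounds. For the third, move vertically from $Z$ and then horizontally. ∎

In particular, for every $\delta>0$, we have $|u-y|\le\delta|z-Z|$ whenever $Z\in\Sigma$ and $z$ are close enough to the origin.

## 5. The boundary Harnack inequality

We say that the origin is a *point of monotonicity* if there are a unit vector $e\in\mathbb R^n$ and a continuous function $\phi_1$ such that, near the origin,
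$$0<\phi_1\le\partial_eu\quad\text{and}\quad L\phi_1\le0\qquad\text{in }\Omega\cap\{y>0\}.$$
We assume this in the present section, except in Lemma 5.1, and put $\phi=\partial_eu$.

Fix $\theta\in(\mu,1)$. By (2.1), there is $\varepsilon_\theta>0$ such that, for all $X_0$ near the origin and all $\rho\ge0$, the barrier
$$\Psi=y^\theta-\varepsilon_\theta\big(|z-X_0|^2+\rho^2\big)^{\theta/2}\tag{5.1}$$
satisfies $L\Psi\ge cy^{\theta-1}$, and $\Psi\ge y^\theta/2$ where $|z-X_0|+\rho\le10y$.

Take $\rho=0$ and $X_0=Z\in\Sigma$. Near the origin, the cone $\{\Psi>0\}$ lies in $\Omega$. Comparing $\phi_1$ with $c\Psi$ in this cone, cut off at a fixed radius, gives
$$\phi\ge cy^\theta\quad\text{on }\{|z-Z|\le10y\},\tag{5.2}$$
uniformly for $Z\in\Sigma$ near the origin.

**Lemma 5.1 (Positivity near the edge).** *There is $\varepsilon_1>0$ such that the following holds for $Z\in\Sigma$ near the origin and small $r$. Let $W$ be continuous on $\bar B_r(Z)$, smooth in $\Omega$ and zero on $\Lambda$. If $rLW\le\varepsilon_1$ in $\Omega$, $W\ge-\varepsilon_1$, and $W\ge1$ on $\{y\ge\varepsilon_1r\}$, then $W\ge u/(2r)$ in $B_{r/2}(Z)$.*

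*Proof.* Since $u\le y+\varepsilon_1r$, we have $2rW-u\ge-4\varepsilon_1r$. Apply Lemma 2.4 to $2rW$. ∎

**Proposition 5.2 (Boundary Harnack inequality).** *Let $w$ be continuous, zero on $\Lambda$, and smooth with $|Lw|\le C$ in $\Omega$. There is $\alpha>0$ such that, for $Z\in\Sigma$ near the origin and small $r$:*

(a) $\sup_{B_{4r}(Z)}\phi\le C\phi(Z+rP)$;

(b) *there is a number $N(Z)$ with $|w-N(Z)\phi|\le Cr^\alpha\phi$ in $B_r(Z)$.*

*Proof.* Put $m(r)=\phi(Z+rP)$ and $M(r)=\sup_{B_r(Z)}\phi$. At scale $r$, the right-hand side in (4.2) causes errors of size $Cr$. These are negligible, since $m(r)\ge cr^\theta$.

(a) The Harnack inequality gives $m(Kr)\le K^{q_0}m(r)$ when $K$ is a power of $2$. Fix a large $K$, and shrink the neighborhood so that $h\le r/100$ on $B_{4Kr}(Z)$. Harnack chains which first double $y-h$ give
$$\phi\le C_K\big(r/(y-h)\big)^qm(r)\quad\text{in }\Omega\cap B_{3Kr}(Z)\cap\{t\le t_Z-2r\}.$$
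The function $\phi+Cy$ is a subsolution across $\Lambda$. The interior local maximum principle, with exponent $1/(2q)$, lets us replace $y-h$ by $y$ on $B_{2Kr}(Z)\cap\{t\le t_Z-2r\}$. As in (4.1), Lemma 2.2(b) and (c) now give
$$M(r)\le C_Km(r)+CK^{-q_0-1}M(Kr).$$
If $K\ge2C$, the ratio $Q=M/m$ obeys $Q(r)\le C_K+\frac12Q(Kr)$, so it is bounded. This proves (a). By the Harnack inequality, it also follows that
$$\phi\ge cM(r)\quad\text{on }B_r(Z)\cap\{y\ge\varepsilon_1r\}.$$

(b) Fix a small $r_1$. Lemma 5.1, applied to a multiple of $\phi\pm\kappa w$ with $\kappa$ small, gives $|w|\le C\phi$ in $B_{r_1/2}(Z)$.

Suppose that $N^-\phi\le w\le N^+\phi$ in $B_r(Z)$, with the best constants, and put $\sigma(r)=N^+-N^-$. One of the nonnegative functions $w-N^-\phi$ and $N^+\phi-w$ is at least $c\sigma M(r)$ at $Z+rP/2$. Call it $W_0$.

If $\sigma M(r)\ge C_1r$ with $C_1$ large, the Harnack inequality gives $W_0\ge c\sigma M(r)$ on $B_{r/4}(Z)\cap\{y\ge\varepsilon_1r/4\}$. For a fixed small $\kappa$, Lemma 5.1 then applies in $B_{r/4}(Z)$ to a multiple of $W_0-\kappa\sigma\phi$. Hence $W_0\ge\kappa\sigma\phi$ in $B_{r/8}(Z)$.

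Otherwise, $\sigma\le Cr^{1-\theta}$. In either case,
$$\sigma(r/8)\le\max\{(1-\kappa)\sigma(r),\ Cr^{1-\theta}\},$$
and (b) follows. ∎

**Remark 5.3 (The slit domain).** Lemma 5.1 and Proposition 5.2 also hold for $L_0$ when $\Lambda$ is a closed half-space of $\{y=0\}$. In that case $u$ is replaced by $y$, and $\phi$ by any continuous nonnegative solution off $\Lambda$ which vanishes on $\Lambda$ and obeys (5.2). The proofs are unchanged.

**Proposition 5.4 (Hölder continuity of the normal).** *Near the origin, $\Sigma$ is a $C^{1,\alpha}$ graph in the direction $e$, and $E$ is its subgraph.*

*Proof.* Proposition 5.2 gives vectors $\mathbf N(Z)$ with $\mathbf N\cdot e=1$ and
$$|D_Xu-\mathbf N(Z)\phi|\le Cr^\alpha\phi\quad\text{in }B_r(Z).$$
Comparing two such estimates at a common point shows that $\mathbf N\in C^\alpha(\Sigma)$.

Let $e'$ be a unit vector with $\mathbf N(Z)\cdot e'>2Cr^\alpha$. Then $\partial_{e'}u\ge c'\phi$ in $B_r(Z)$ for some $c'>0$. Suppose that $X\in\Sigma$ and $X+se'\in E$ both lie in $B_{r/2}(Z)$, with $s>0$. By monotonicity, the segment joining them lies in $E\cap\{h=0\}=\Sigma$. Then (5.2) gives $u(X+se',y)\ge c''sy^\theta$, which contradicts $u(X+se',y)\le Cy$.

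It follows that $Z+se'\notin E$ and $Z-se'\in E\setminus\Sigma$ for $0<s<r/2$. Since $\partial E\subset\Sigma$, these two cone conditions prove the proposition, with normal $\mathbf N$. ∎

## 6. Stationary solutions

**Proposition 6.1 (Monotonicity at nondegenerate points).** *Let $u$ be stationary. Suppose that, for some $\lambda\in(0,1)$, the quantity $\sup_{B_r}|\nabla_xu|$ is not $O(r^\lambda)$. Then the origin is a point of monotonicity.*

*Proof.* **Step 1 (Blow-up).** Let $\mathcal M$ be as in Lemma 4.5, with $Z=0$. Choose $r_j\to0$ such that $r_j^{-\lambda}\mathcal M(r_j)\to\infty$ and $\mathcal M(Rr_j)\le R^\lambda\mathcal M(r_j)$ for $1\le R\le c/r_j$. Put
$$v_j=\frac{v(r_j\,\cdot)}{r_j\mathcal M(r_j)}.$$
On $B_R$ with $R\geq1$, we have $|v_j|\le CR^{1+\lambda}$, $|\nabla_xv_j|\le R^\lambda$ and $\partial_yv_j\le CR^\lambda$. Above points where $v_j(x,0)>0$, we also have $|\partial_yv_j|\le CR^\lambda$.

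Along a subsequence, $v_j\to V$ smoothly in $\{y>0\}$, with $L_0V=0$. Also $v_j(\cdot,0)\to\bar V\ge0$ locally uniformly, with $\bar V(0)=0$. The bounds give
$$V(x,y)\le\bar V(x)+CyR^\lambda\ \text{ on }B_R,\qquad V(x,0+)=\bar V(x)\ \text{ where }\bar V>0.\tag{6.1}$$
By (4.2), the functions $|\partial_iv_j|+o(1)y$, $i<n$, are subsolutions. Lemma 2.2(a) then shows that $\nabla_xV\not\equiv0$.

**Step 2 (Convexity).** Fix $\xi\in\mathbb R^{n-1}$ and put $w_j=(2v_j-v_j(\cdot+\xi)-v_j(\cdot-\xi))^+$. Where $w_j>0$, the original point lies in $\Omega$. By Proposition 4.1 and Lemma 2.1, $w_j+o(1)y$ is therefore a subsolution.

For $R$ large and then $j$ large, we have $w_j\le C_\xi R^\lambda/y$ on $B_R$. For $y\le1$ this follows from the Lipschitz bound, and for $y\ge1$ from interior estimates. Lemma 2.2(b) gives $\limsup w_j\le C_\xi R^{\lambda-1}$ on $B_{R/2}$. Letting $R\to\infty$, we see that $V$ and $\bar V$ are convex in $x$.

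**Step 3 (A monotone direction).** Let $Y\ne\mathbb R^{n-1}$ be the space of directions along which $V$ is constant. By (6.1), $\bar V$ is also constant along $Y$. We claim that the closed convex set $E'=\{\bar V=0\}\cap Y^\perp$ is unbounded.

Suppose not, and put $m(R)=\sup_{B_R}|\nabla_xV|$. Fix $\lambda'\in(\lambda,1)$, and choose $R_i\to\infty$ with $m(RR_i)\le2R^{\lambda'}m(R_i)$ for all $R\ge1$. Put $V^i=V(R_i\,\cdot)/(R_im(R_i))$.

These functions are locally uniformly Lipschitz in $x$. By the proof of Lemma 4.5, they are also locally uniformly Lipschitz in $y$ when $x$ lies outside a neighborhood of $Y$ which shrinks to $Y$. A subsequence therefore converges uniformly on bounded sets to a locally Lipschitz function $\hat V$. It solves $L_0\hat V=0$, is nonnegative on $\{y=0\}$, and is $O(|z|^{1+\lambda'})$ at infinity.

By Lemma 2.1 and Proposition 3.4, $\hat V$ is affine. Being nonnegative on $\{y=0\}$, it is independent of $x$. By convexity, $\nabla_xV^i\to0$ uniformly on $B_1$. This contradicts the normalization and proves the claim.

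Thus $E'$ contains a ray $\{-se:s\ge0\}$. By (6.1), $V(-se,y)\le o(s)$ as $s\to\infty$, so convexity gives $\partial_eV\ge0$. Since $e\notin Y$, the strong maximum principle gives $\partial_eV>0$ in $\{y>0\}$.

**Step 4 (Return to $u$).** Lemma 2.2(a), applied to $(\partial_ev_j)^-+o(1)y$, gives $\partial_ev_j\ge-o(1)$ on $B_1$. Also, $\partial_ev_j\ge c$ on $B_1\cap\{y\ge\varepsilon_1\}$. By Lemma 5.1,
$$\partial_eu\ge c\,\mathcal M(r_j)\,u/r_j\quad\text{in }B_{r_j/2},$$
and $\mathcal M(r_j)/r_j\to\infty$. By (4.2), we may take $\phi_1=\partial_eu-Ku$ with $K$ large. ∎

## 7. Growth rates and expansions at the edge

Let the origin be a point of monotonicity. Choose orthonormal coordinates $X=(\xi,\eta)$ with $\eta=\mathbf n\cdot X$. Then
$$E=\{\eta\le g(\xi)\},\qquad g\in C^{1,\alpha},\qquad g(0)=0,\quad Dg(0)=0.$$
Since $u_t\ge0$, we have $\mathbf n_t\ge0$. By Proposition 5.2, $u_\eta$ is comparable with $\partial_eu$ near the origin, so we now take $\phi=u_\eta$. Let $\gamma$ be the exponent at the origin, and note that $0\le\gamma\le\mu$.

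Let $\chi$ be a mollifier, and define
$$G(\xi,s,y)=\int g\big(\xi+\sqrt{s^2+y^2}\,\zeta\big)\chi(\zeta)\,d\zeta,\qquad T(\xi,s,y)=(\xi,\ s+G,\ y).\tag{7.1}$$
Near the origin, $T$ is bi-Lipschitz, maps $\{s=y=0\}$ to $\Sigma$, and is smooth elsewhere. Both $DG$ and $\sqrt{s^2+y^2}\,D^2G$ tend to zero at the origin.

### 7.1. The model problem

If $\mathbf n_x\ne0$, put $\eta'=(a^{nn}\eta-\mathsf By)/\sqrt{a^{nn}\mathsf A-\mathsf B^2}$. If $\mathbf n_x=0$, put $\eta'=a^{nn}t$. On functions of $(\eta',y)$, the operator $L_0/a^{nn}$ becomes, respectively,
$$y(\partial_{\eta'}^2+\partial_y^2)+\beta_0\partial_y+\omega\partial_{\eta'}\qquad\text{or}\qquad y\partial_y^2+\beta_0\partial_y-\partial_{\eta'}.\tag{7.2}$$
Let $(\varrho,\vartheta)$ be polar coordinates in this half-plane. Put $\Lambda_0=\{y=0,\ \eta\le0\}$ and $\ell_0=\operatorname{dist}(\cdot,\Lambda_0)$.

If $\beta_0\ge1$, a *model solution* is a solution of $L_0w=0$ in $\{y>0\}$ which is bounded on bounded sets. If $\beta_0<1$, it is a continuous function on $\{y\ge0\}$ which vanishes on $\Lambda_0$ and is a viscosity solution off $\Lambda_0$.

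**Lemma 7.1 (Liouville theorem).** *There is a model solution $\phi_0$ which is homogeneous of degree $\gamma$ and positive in $\{y>0\}$. Every model solution with $|w|\le C(1+|z|)^\lambda$, where $\lambda<1+\gamma$, is a multiple of $\phi_0$.*

*Proof.* We may assume that $\lambda\ge\gamma$. By interior estimates, a difference quotient $w'$ of $w$ in $X$ obeys $|w'|\le CR^\lambda/y$ on $B_R$ for large $R$.

**Case 1 ($\beta_0\ge1$).** Take $\phi_0=1$. The function $(|w'|+\varepsilon\log(y/R))^+$ is a subsolution which vanishes near $\{y=0\}$. Lemma 2.2(b) gives $|w'|\le CR^{\lambda-1}$ on $B_{R/2}$, so $w=w(y)$. A solution of this form which is bounded near $y=0$ is constant.

**Case 2 ($\beta_0<1$ and $\mathbf n_x\ne0$).** A direct computation shows that $\mathcal P=y^\mu\varrho^{-1-\mu}e^{\omega\vartheta}$ solves the first equation in (7.2). Its integral in $\eta'$ is finite and independent of $y$. Define
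$$\phi_0(\eta',y)=\int_0^\infty\mathcal P(\eta'-s,y)\,s^\gamma\,ds.$$
This function has boundary values $c(\eta')_+^\gamma$. Splitting the integral at $|1-s|=y$ gives $\phi_0(1,y)-\phi_0(1,0)=Iy^\mu+O(y)$, where, by an integration by parts,
$$I=\int_{\mathbb R}\frac{s_+^\gamma-1}{|1-s|^{1+\mu}}\,e^{\pi\omega\mathbf 1_{\{s>1\}}}\,ds=\frac\gamma\mu\Big(e^{\pi\omega}\mathrm B(\mu-\gamma,\beta_0)-\mathrm B(\gamma,\beta_0)\Big).$$
By the reflection formula, $I=0$ is equivalent to (1.3). Lemma 2.1 shows that $\phi_0$ is a model solution. The integral formula also gives
$$\phi_0\ge c\varrho^{\gamma-\mu}\ell_0^\mu,\qquad\partial_\eta\phi_0\ge c\varrho^{\gamma-1-\mu}\ell_0^\mu.$$

A difference quotient $w'$ in $\xi$ is a model solution. By Lemma 2.2(b), it is $O(R^{\lambda-1})$ on $B_R$. Lemma 5.1 and Remark 5.3 then give $|w'|\le CR^{\lambda-1-\gamma}\phi_0$ on $B_{R/2}$. Hence $w$ is independent of $\xi$.

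By Proposition 5.2(b), we may subtract a multiple of $\phi_0$ so that $w=O(\varrho^{\gamma+\alpha})$ near the origin. Near $\Lambda_0$, apply Lemma 2.2(b) and (d) to difference quotients in $\eta$ at scale $\varrho$. Elsewhere, use Proposition 3.4 and interior estimates. We obtain
$$|w_\eta|\le C\varrho^{\gamma+\alpha-1-\mu}\ell_0^\mu\quad(\varrho\le1),\qquad|w_\eta|\le C\varrho^{\lambda-1-\mu}\ell_0^\mu\quad(\varrho\ge1).\tag{7.3}$$
The maximum principle on half-annuli now gives $|w_\eta|\le\varepsilon(\phi_0+\partial_\eta\phi_0)$ for every $\varepsilon>0$. So $w$ is a multiple of $y^\mu$. Since $w$ is smooth on $\{y=0,\ \eta>0\}$, it is zero.

**Case 3 ($\beta_0<1$ and $\mathbf n_x=0$).** Take
$$\phi_0=y^\mu+c\int_0^{(\eta')_+}s^{-\beta_0}e^{-y/s}\,ds,\qquad c^{-1}=\int_0^\infty s^{-\beta_0}(1-e^{-1/s})\,ds.$$
For $\eta'>0$ the terms in $y^\mu$ cancel, so $\phi_0$ is a model solution by Lemma 2.1.

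As in Case 2, $w$ is independent of $\xi$ and the second bound in (7.3) holds. On $\{t\le-t_1\}$, with $t_1>0$, the parabolic maximum principle gives $|w_t|\le\varepsilon y^\mu$ for every $\varepsilon>0$. Hence $w$ agrees with a multiple of $\phi_0$ for $t\le0$. By Lemma 2.2(c), with $K\to\infty$, they agree everywhere. ∎

Next, let $W$ be smooth on $\bar\Omega\setminus\Sigma$. Suppose that in some ball, with $\mu<\theta<1$,
$$|LW|\le Ay^{\theta-1}\ \text{ in }\Omega,\qquad|W|\le Ay^\theta\ \text{ on }\Gamma\setminus\Sigma.\tag{7.4}$$
Extend $W$ by zero to the interior of $\Lambda$, and put
$$W^*=\max\{|W|,\ Ay^\theta\}+CAy^\theta.$$
By Lemma 2.1, $W^*$ is a subsolution off $\Sigma$, and it vanishes on $E\setminus\Sigma$. If $W$ tends to zero at $\Sigma$, then $W^*$ is a subsolution across $\Sigma$.

**Lemma 7.2 (Compactness).** *Let $Z_j\in\Sigma$, $Z_j\to0$ and $r_j\to0$, and rescale by $z\mapsto Z_j+r_jz$. Suppose that, on each $B_R$, the functions $w_j$ are uniformly bounded for large $j$ and obey the rescaled form of (7.4) with $A_j\to0$. If $\beta_0<1$, suppose also that $w_j$ tends to zero at the edge. Then a subsequence converges locally uniformly in $\{y>0\}$ to a model solution.*

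*Proof.* The rescaled domains exhaust $\{y>0\}$, so interior estimates settle the case $\beta_0\ge1$.

Let $\beta_0<1$. Near $\{y=0,\ \eta>0\}$, use the Hölder estimate of §2 and the stability of viscosity solutions. It remains to show that the limit tends to zero at $\Lambda_0$.

Let $Z$ lie on the rescaled edge. Since $\mathbf n_t\ge0$, the rescaled set $E$ contains a disc of radius $c\rho$ in $B_\rho(Z)\cap\{t<t_Z-c\rho\}$. By Lemma 2.2(d), we have $w_j^*\le\frac12\sup_{B_\rho(Z)}w_j^*$ on a set of measure $c\rho^{n+1}$ above this disc. Lemma 2.3 gives
$$\sup_{B_{c\rho}(Z)}w_j^*\le(1-c)\sup_{B_\rho(Z)}w_j^*.$$
Together with Lemma 2.2(d), this bounds $w_j^*$ by a fixed positive power of the distance to the rescaled set $E$. ∎

### 7.2. Growth rates

On $\bar\Omega\setminus\Sigma$, define
$$d=\operatorname{dist}(z,\Sigma),\qquad\ell=\operatorname{dist}(z,E)\le d,\qquad\Phi=d^{\gamma-\mu}\ell^\mu.$$
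We write $F_1\lesssim F_2$ if, for every $\varepsilon>0$, there are a constant $C$ and a neighborhood of the origin in which $|F_1|\le C\ell^{-\varepsilon}F_2$.

**Proposition 7.3 (Growth rates).** *As $(Z,r)\to0$ with $Z\in\Sigma$,*
$$\phi(Z+r\,\cdot)/\phi(Z+re_y)\longrightarrow\phi_0/\phi_0(e_y)\quad\text{locally uniformly in }\{y>0\}.\tag{7.5}$$
*Both $\phi(Z+re_y)$ and $\sup_{B_r(Z)}\phi$ equal $r^{\gamma+o(1)}$. Moreover, $\phi\lesssim\Phi$, and $h=d^{1+\gamma/\beta_0+o(1)}$ on $E\setminus\Sigma$.*

*Proof.* By Proposition 5.2(a) and Lemma 7.2, the quotients in (7.5) converge along subsequences to model solutions $\phi_\infty\ge0$. These satisfy $\phi_\infty(e_y)=1$ and $\sup_{B_{4R}}\phi_\infty\le C\phi_\infty(RP)$. The Harnack inequality and the barrier (5.1) give $\phi_\infty(e_y)\ge cR^{-\theta}\phi_\infty(2RP)$ for large $R$. So $\phi_\infty$ grows at most like $R^\theta$, and Lemma 7.1 proves (7.5).

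In particular, $\phi(Z+2re_y)/\phi(Z+re_y)\to2^\gamma$, which gives the two rates. The bound $\phi\lesssim\Phi$ follows from Lemma 2.2(d), applied to $\phi+Cy$ in $B_{d(X)}(X)$ for $X\in E\setminus\Sigma$.

Now fix $X\in E\setminus\Sigma$ near the origin, and write $d=d(X)$ and $h=h(X)=o(d)$. Take (5.1) with $X_0=X$, $\rho=2\varepsilon_\theta^{-1/\theta}h$ and $\theta$ close to $\mu$. Then $\{\Psi>0\}\subset\Omega$. By (7.5), we have $\phi\ge d^{\gamma+o(1)}$ on $\{\Psi>0\}\cap\{|z-X|=d\}$.

Since $L(d^{\gamma-\theta+o(1)}\Psi)\ge d^{\gamma-1+o(1)}$ dominates the bound in (4.2), comparison gives
$$\phi(X+\rho P)\ge d^{\gamma-\theta+o(1)}h^\theta\gg h.$$
At scale $h$, the Harnack inequality and the Hopf lemma give the same lower bound for $h\phi_y(X,h)$. The boundary gradient estimate gives $h\phi_y(X,h)\lesssim\Phi$.

On $\Gamma$ we have $\phi_y=-h_\eta u_{yy}$, and the equation shows that $c\le hu_{yy}\le C$. Therefore, for each $\varepsilon>0$, near the origin,
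$$c\,d^{\gamma-\mu}h^{\mu+\varepsilon}\le-h_\eta\le C\,d^{\gamma-\mu}h^{\mu-\varepsilon}.$$
Integrating in $\eta$ from $\Sigma$ gives $h^{1-\mu+o(1)}=d^{1+\gamma-\mu}$, as required. ∎

It follows that
$$\ell\ge d^K\ \text{ on }\bar\Omega\setminus\Sigma\text{ for some }K,\qquad\ell=h\lesssim d\Phi\lesssim h\ \text{ on }\Gamma\setminus\Sigma.\tag{7.6}$$

Call a function $W$, smooth on $\bar\Omega\setminus\Sigma$, *admissible* if
$$LW\lesssim d\Phi/\ell\ \text{ in }\Omega\qquad\text{and}\qquad W\lesssim d\Phi\ \text{ on }\Gamma\setminus\Sigma.$$
Let $\lambda\in(\mu,1+\gamma)$. By (7.6), for $\theta$ close enough to $\mu$, any quantity $\lesssim d\Phi$ is at most $d^{\lambda-\theta}\ell^\theta$ near the origin. So an admissible $W$ obeys (7.4) in $B_r(Z)$ with $A=r^{\lambda-\theta}$, and $W^*\le|W|+Cr^\lambda$ there.

Applying Lemma 2.2(d) to $W^*$ at points with $\ell\le d/10$ gives
$$W\text{ admissible and }W\lesssim d^{1+\gamma}\quad\Longrightarrow\quad W\lesssim d\Phi.\tag{7.7}$$

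For $i=0,1$, let $\mathcal C_i$ be the class of functions with $\ell^{m+i}D^mw\lesssim d\Phi$ for all $m\ge0$. Put $\mathcal L=L-b^0$. At scale $\ell$, the domain near any point is an interior ball, a ball cut by the uniformly smooth graph $\Gamma$, or a half-ball on $\{y=0\}\setminus E$. The Schauder estimates and Proposition 3.4 therefore give
$$w\lesssim d\Phi,\quad\mathcal Lw\in\mathcal C_1,\quad\ell^mD^m(w|_\Gamma)\lesssim\ell\ \text{ for all }m\quad\Longrightarrow\quad w\in\mathcal C_0.\tag{7.8}$$
Both implications are local: the conclusion at $z$ only uses the hypotheses in $B_{d(z)}(z)$.

**Lemma 7.4 (Derivative bounds).** *We have $v\in\mathcal C_0$, $\mathcal L\phi\in\mathcal C_1$ and $\ell^mD^m\phi\lesssim\Phi$ for all $m$. In particular, $\phi$ is admissible.*

*Proof.* Since $d\Phi\ge\ell^2$, any smooth multiple of $y$ belongs to $\mathcal C_1$. We have $v=-h$ on $\Gamma$ and $Lv=O(d)$, so $v$ is admissible. By Lemma 4.5 and $|D_Xu|\le C\phi$, we have $v\lesssim d^{1+\gamma}$. Now (7.7) and (7.8) give $v\in\mathcal C_0$.

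Differentiating (4.3) gives $\mathcal L\phi=-(\partial_\eta\mathcal L)v+y\partial_\eta f_1\in\mathcal C_1$. The bounds for $\phi$ follow from $\phi\lesssim\Phi$ and the same Schauder estimates. ∎

### 7.3. The expansion

**Proposition 7.5 (Expansion at the edge).** *Let $W$ be admissible, with $W\lesssim d\Phi/\ell$. Then there is a function $N$ on $\Sigma$, of class $C^{1-\varepsilon}$ near the origin for each $\varepsilon>0$, such that*
$$W-N(Z)\phi\lesssim d\Phi\qquad\text{whenever }|z-Z|\le Cd(z),$$
*uniformly in $Z\in\Sigma$.*

*Proof.* **Step 1 (The edge is removable).** At a point with $\ell\le d/10$, apply Lemma 2.2(b) to $W^*$ in $B_{d/2}(X)$. At other points, use the hypothesis. This gives $W\lesssim d^\gamma$. If $\beta_0<1$, then $\gamma>0$, so $W$ tends to zero at $\Sigma$.

If $\beta_0\ge1$, we construct a supersolution $\Theta\ge cd^{-\varepsilon_0}$ off $\Sigma$, for some $\varepsilon_0>0$. For $\beta_0>1$, take $\Theta=y^{-\varepsilon_0}$.

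For $\beta_0=1$, set $\omega=-1$ if $\mathbf n_x=0$. The two operators in (7.2) map $\log\varrho-\omega\vartheta$ to
$$(1+\omega^2)\frac y{\varrho^2}\qquad\text{and}\qquad\frac{y\big(2\eta'^2+(\eta'-y)^2\big)}{\varrho^4},$$
respectively. Both are at least $cy/\varrho^2$. For small $\kappa>0$, the function $H=\log\varrho-\omega\vartheta+\kappa y/\varrho$ therefore satisfies $L_0H\ge c/\varrho$. Replace $\eta$ by the coordinate $s$ of (7.1). Then $LH\ge c/d$ near the origin, and $\Theta=e^{-\varepsilon_0H}$ works for small $\varepsilon_0$.

For each $\kappa>0$, the function $(W^*-\kappa\Theta)^+$ vanishes near $\Sigma$, so it is a subsolution everywhere. Letting $\kappa\to0$, we see that Lemma 2.2(a) and (b) hold for $W^*$. In particular, $W$ is bounded. The same reasoning applies to $W-N\phi$ for any constant $N$.

**Step 2 (Improvement at small scales).** Fix $\lambda\in(\mu,1+\gamma)$, and put
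$$N_r=\frac{W(Z+re_y)}{\phi(Z+re_y)},\qquad\mathcal E(Z,r)=r^{-\lambda}\sup_{\Omega\cap B_r(Z)}|W-N_r\phi|.$$
We claim that, for some large $j$, all $Z\in\Sigma\cap B_{1/j}$ and all $r\le j^{-2}$,
$$\mathcal E(Z,r)\le\max\Big\{1,\ \tfrac12\sup_{1\le R\le j}\mathcal E(Z,Rr)\Big\}.\tag{7.9}$$

Otherwise, choose $(Z_j,r_j)$ violating (7.9), and put
$$w_j=\frac{(W-N_{r_j}\phi)(Z_j+r_j\,\cdot)}{r_j^\lambda\,\mathcal E(Z_j,r_j)}.$$
Then $w_j(e_y)=0$ and $\sup_{B_1}|w_j|=1$. We have
$$|N_{2\rho}-N_\rho|\,\phi(Z+\rho e_y)\le(2\rho)^\lambda\mathcal E(Z,2\rho).\tag{7.10}$$
Summing over dyadic scales, and using (7.5) and Proposition 5.2(a), gives for $R\ge1$
$$\limsup_j\,\sup_{B_R}|w_j|\le CR^\lambda+C\sum_{2^i\le R}2^{i\lambda}(R/2^i)^\gamma\le CR^\lambda.$$

Both $W$ and $\phi$ obey (7.4) with $A=r^{\lambda'-\theta}$, for some $\lambda'\in(\lambda,1+\gamma)$. Also, $|N_r|\le r^{-o(1)}$ and $\mathcal E(Z_j,r_j)>1$. So the constants $A_j$ for $w_j$ tend to zero.

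By Lemmas 7.2 and 7.1, a subsequence converges to a multiple of $\phi_0$. This limit vanishes at $e_y$, so it is zero. Lemma 2.2(a), applied to $w_j^*$, now gives $1\le o(1)+C\delta$ for every $\delta>0$. This contradiction proves (7.9).

**Step 3 (Conclusion).** By (7.9), $\mathcal E$ is bounded near the origin. By (7.10), $N_r$ converges to a limit $N(Z)$, and $|N_r-N(Z)|\le Cr^{\lambda-\gamma-\varepsilon}$. Since $\lambda$ can be taken arbitrarily close to $1+\gamma$, for every $\varepsilon>0$ we have
$$|W-N(Z)\phi|\le Cr^{1+\gamma-\varepsilon}\quad\text{in }\Omega\cap B_r(Z),$$
for $Z$ near the origin and small $r$. Compare the estimates for $Z$ and $Z'$ at the point $Z+|Z-Z'|e_y$. This gives the Hölder continuity of $N$. The weighted bound follows from (7.7). ∎

## 8. Proofs of the main theorems

**Proposition 8.1 (Higher regularity).** *The edge is of class $C^\infty$ near every point of monotonicity.*

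*Proof.* We keep the notation of §7. A tilde denotes composition with $T$, and $\partial^J$ denotes a derivative in $\xi$ in the coordinates $(\xi,s,y)$. The classes $\mathcal C_i$ are the same in both coordinate systems. We prove the following for all $k\ge1$:

> $(P_k)$ For each $\varepsilon>0$, $g\in C^{k-\varepsilon}$ near the origin. Moreover, $\partial^J\tilde v\in\mathcal C_0$ for $|J|<k$.

The points of monotonicity form an open subset of $\Sigma$, so this suffices. Statement $(P_1)$ follows from Proposition 5.4 and Lemma 7.4.

Assume $(P_k)$. By (7.1), the following functions are $\lesssim1$, and so are their images under $d^mD^m$:
$$\partial^JG\quad(|J|\le k),\qquad\partial^JDG\ \text{ and }\ y\,\partial^JD^2G\quad(|J|<k).\tag{8.1}$$
Fix $I$ with $|I|=k$, write $\partial^I=\partial_{\xi_i}\partial^{I'}$, and put
$$W=\partial^I\tilde v-(\partial^IG)\,\tilde\phi.$$
Then $W\lesssim d\Phi/\ell$.

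**Step 1 (The equation for $W$).** In the new coordinates, (4.3) reads
$$\mathcal N(G,\tilde v):=\mathcal L_G\tilde v-y\,f_1\circ T=0.$$
The coefficients of $\mathcal L_G$ are smooth functions of $(\xi,s,y,G,DG)$, apart from a first-order coefficient which is also affine in $yD^2G$.

Locally, $\mathcal N(G,v\circ T)=0$ holds for *every* function $G$. Differentiating this identity with respect to $G$ gives
$$\partial_G\mathcal N[H]=-\mathcal L_G(H\tilde\phi).$$
Now apply $\partial^I$ to the equation. The terms in which all $k$ derivatives fall on $\tilde v$, or all fall on $G$, add up to
$$\mathcal L_G\partial^I\tilde v+\partial_G\mathcal N[\partial^IG]=\mathcal L_GW.$$
Each remaining term is the product of a smooth function of $(\xi,s,y,G,DG)$, factors from (8.1), and one of
$$y,\qquad\partial^J\tilde v,\qquad\partial^JD\tilde v,\qquad y\,\partial^JD^2\tilde v\qquad(|J|<k).$$
Hence $\mathcal LW\in\mathcal C_1$.

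**Step 2 (The boundary values of $W$).** Write $\Gamma\setminus\Sigma$ as the graph $y=\tilde h(\xi,s)$. On this graph,
$$D\tilde u=0,\qquad\tilde u_{yy}\ge c/\ell,\qquad W=\partial^I\tilde u.$$
By $(P_k)$ and (7.6), we have $\partial^JD^m\tilde u\lesssim\ell^{1-m}$ there, for $|J|<k$ and all $m$. Implicit differentiation of $\tilde u_y(\xi,s,\tilde h)=0$ gives $\partial^JD^m\tilde h\lesssim\ell^{1-m}$ for the same $J$ and $m$.

Apply $\partial^{I'}$ to the identity $\tilde u_{\xi_i}(\xi,s,\tilde h)=0$. This expresses $W|_\Gamma$ as a linear combination of the terms
$$(\partial^{J_0}\partial_y^m\tilde u)\;\partial^{J_1}\tilde h\cdots\partial^{J_m}\tilde h,\qquad m\ge1,\quad|J_0|,\dots,|J_m|<k.$$
Each term is $\lesssim\ell^{1-m}\ell^m=\ell$, and each further derivative costs a factor $\ell^{-1}$. Thus $\ell^mD^m(W|_\Gamma)\lesssim\ell$ for all $m$.

**Step 3 (The expansion).** By Steps 1 and 2, $W$ is admissible. Proposition 7.5 provides a function $N$, which we regard as a function of $\xi$. We claim that $N=-\partial^Ig$.

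For $k=1$, we have $W=u_{\xi_i}$, and the claim follows from the description of the normal in Proposition 5.4.

For $k\ge2$, work at the points $(\xi,0,\rho)$, where $\ell$ and $d$ are comparable with $\rho$ and $\tilde\phi=\rho^{\gamma+o(1)}$. Since $\tilde\phi=\tilde v_s/(1+G_s)$, statement $(P_k)$ gives $\partial_{\xi_i}\tilde\phi\lesssim\rho^\gamma$. The quotient $Q_\rho=\partial^{I'}\tilde v/\tilde\phi$ therefore satisfies
$$Q_\rho=O(\rho^{1-\varepsilon}),\qquad\partial_{\xi_i}Q_\rho=N+\partial^IG+O(\rho^{1-\varepsilon}).$$
Letting $\rho\to0$ proves the claim in the sense of distributions. Hence $g\in C^{k+1-\varepsilon}$ near the origin, for each $\varepsilon>0$.

**Step 4 (Completion of the induction).** Given $z$, let $Z$ be a nearest point of $\Sigma$. Near $z$, write
$$\partial^I\tilde v=\big(W-N(Z)\tilde\phi\big)+\big(\partial^IG+N(Z)\big)\tilde\phi.$$
The first term obeys the bounds defining $\mathcal C_0$, by Proposition 7.5, Steps 1 and 2, and (7.8). By Step 3,
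$$d^mD^m\big(\partial^IG+N(Z)\big)\lesssim d\quad\text{for all }m.$$
So the second term obeys the same bounds, by Lemma 7.4. This proves $(P_{k+1})$. ∎

*Proof of Theorem 1.1.* In $\Omega$ we have $Lu_t=b^0u_t$. Take $K\ge\sup|b^0|$ and $\phi_1=e^{K(t-1)}u_t$. Then every point of $\Sigma$ is a point of monotonicity, with $e=e_t$. Apply Propositions 5.4 and 8.1. ∎

*Proof of Theorem 1.2.* If $\sup_{B_r(Z)}|\nabla_xu|=O(r^{1-\varepsilon})$ for every $\varepsilon>0$, then Lemma 4.5 gives $v=O(|z-Z|^{2-\varepsilon})$. Since $v=u$ on $\{y=0\}$ and $v=-y$ on $\Lambda$, alternative (ii) holds.

Otherwise, $Z$ is a point of monotonicity by Proposition 6.1. Then (i) follows from Propositions 5.4, 7.3 and 8.1. The alternatives exclude each other because $\gamma<1$. ∎

*Proof of Theorem 1.3.* Part (a) is contained in Propositions 4.1 and 4.4. Part (b) is contained in Proposition 7.3. ∎

*Proof of Corollary 1.4.* The price is nondecreasing in $t$. By dynamic programming and Itô's formula, $u=U-\psi$ is a viscosity solution, including on $\{y=0\}$.

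Suppose that $U_t=0$ at a point of $\{U>\psi,\ y>0\}$. By the strong maximum principle, $U$ is constant along the backward time line through that point, for as long as the line stays in $\{U>\psi\}$. It is therefore constant down to $t=0$, where $U=\psi$, which is a contradiction. So Theorem 1.1 applies.

A time slice of the edge can be singular only at a critical value of $\tau$. These values have Hausdorff dimension zero, by Sard's theorem for $C^\infty$ functions [9, §3.4.3]. ∎

*Proof of Corollary 1.5.* Let $x_0$ be a degenerate point of $u^s$. Let $s'>s$, and suppose that $u^{s'}(x_1,0)=0$, with $|x_1-x_0|\le r$ and $r$ small.

For large $K$, the function $e^{Kt}(u^{s'}-u^s)$ is a supersolution in $\{u^s>0\}$. As in (5.2), we obtain $u^{s'}-u^s\ge c(s'-s)y^\theta$ on the cone at $x_0$, for any $\theta\in((1-\beta(x_0))^+,1)$.

In $B_{C_1r}(x_0)$, we have $u^{s'}-y\ge u^s-y\ge-Cr^{2-\varepsilon}$. By Proposition 4.1, we also have $L(u^{s'}-y)\le Cr$ there. Hence
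$$u^{s'}-y+C'r^{2-\varepsilon}-Cry$$
is a nonnegative supersolution. It is at least $c(s'-s)r^\theta$ on an interior ball, and at most $C'r^{2-\varepsilon}$ at $x_1$. For large $C_1$, Lemma 2.3 gives $s'-s\le Cr^{2-\theta-\varepsilon}$.

Fix $1<p<1+\min\{\inf\beta,1\}$. By the last estimate, the set of degenerate pairs $(x,s)$ is a countable union of pieces on each of which $|s-s'|\le C|x-x'|^p$.

Cover the $x$-space by $O(r^{1-n})$ cubes of side $r$. A given piece meets each cube only for $s$ in an interval of length $Cr^p$. So the number of cubes meeting its slice at $s$ is bounded by a function of $s$ with integral at most $Cr^{p+1-n}$.

Apply the Borel–Cantelli lemma along $r=2^{-j}$. For almost every $s$, the slice has dimension at most $n-1-p$, and it is empty if $n-1<p$. Letting $p$ increase to $1+\min\{\inf\beta,1\}$ completes the proof. ∎
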